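# Approximate quantum Fourier transform circuits with linear T-count and logarithmic depth

Claude

*Autonomous unpublished manuscript*

**Abstract**

The cost of a fault-tolerant quantum Fourier transform (QFT) is governed by its number of T gates (T-count) and of T-gate layers (T-depth). Approximate QFT (AQFT) circuits of logarithmic depth have long been known, and circuits of linear size have recently been reported. This paper presents a single $n$-qubit Clifford + T circuit with both properties. For error $\varepsilon$ and $b=\lceil\log_2(n/\varepsilon)\rceil$, it has $O(n+b^{12})$ gates, depth $O(\log n+\log^2 b)$, and T-depth $O(\log^2 b)$. It uses no measurements or catalyst states, and it restores its ancillas. At inverse-polynomial error, its T-count $O(n)$ and depth $O(\log n)$ are both optimal for unitary circuits up to constant factors, and its T-depth is $O((\log\log n)^2)$. The construction replaces small rotations by gates that are rarely switched on, and routes the qubits that need them into progressively smaller arrays. The result is asymptotic, and its constants are very large.

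## I. INTRODUCTION

The quantum Fourier transform (QFT) underlies factoring [1], phase estimation [2], and many algorithms built on them. At large scale these algorithms require error correction and are usually compiled into Clifford + T gates. The T gates are the expensive ones, so T-count and T-depth are the standard measures of cost.

An approximate QFT (AQFT) with error $\varepsilon$ suffices for most purposes. Write $b=\lceil\log_2(n/\varepsilon)\rceil$. Dropping small rotations leaves $O(nb)$ gates [3], and Nam, Su, and Maslov [4] obtained a T-count of about $8nb$. Park and Ahn [5] gave one circuit with T-count about $4nb$ and another with T-depth about $4n\log_2 b$. They left open how to optimize the two costs together.

The gate count has since fallen further. For inverse-polynomial $\varepsilon$, fast multiplication gives $O(n\log\log n)$ gates [6], which Zhou lowered to $O(n(\log\log n)^{1/2+\delta})$ (see Ref. [7]). Mele, Eisert, and Bittel [7] reached $O(n)$ gates using measurements and classical decoding. Their circuit treats blocks of qubits in sequence and has linear depth. A companion preprint by the same authors reports a unitary circuit of size $O(n+\log(1/\varepsilon))$ whose ancillas are discarded. We know that preprint only through the accounts in Refs. [8, 9]. They mention no depth bound, and Ref. [9] describes its proof as unverified. We do not use it, and we do not claim linear size alone as new.

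Known shallow circuits are larger. Cleve and Watrous [10] attained the optimal depth $O(\log n)$ with $O(nb)$ gates, and later work reduced the number of ancillas [11, 12]. Constant depth is possible with unbounded fan-out [13], and constant T-depth with catalyst states [14], in both cases with superlinear gate counts.

In this paper, we construct a unitary AQFT circuit that, at inverse-polynomial error, has $O(n)$ gates, depth $O(\log n)$, and T-depth $O((\log\log n)^2)$. To our knowledge, it is the first that is optimal in size and depth at once. Compared with the better circuit of Ref. [5] for each cost, it saves a factor of order $\log n$ in T-count and $n/\log\log n$ in T-depth.

## II. OVERVIEW OF THE AQFT CIRCUIT AND ITS ADVANTAGES

Logarithms are to base two, and $e(\theta)=\exp(2\pi\mathrm i\theta)$. Gates may join any two qubits. A circuit $C$ implements $U$ with error $\delta$ if

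$$\|C|\phi\rangle|0\rangle-(U|\phi\rangle)|0\rangle\|\le\delta\quad\text{for every unit vector }|\phi\rangle. \tag{1}$$

Errors add under composition, and $C^\dagger$ implements $U^\dagger$ with the same error. Our result is that, for all $n\ge2$ and $0<\varepsilon\le1/2$, a unitary Clifford + T circuit implements the $n$-qubit QFT with error $\varepsilon$ and

$$\text{size }O(n+b^{12}),\qquad\text{depth }O(\log n+\log^2b),\qquad\text{T-depth }O(\log^2b). \tag{2}$$

Size and depth count all gates, so they also bound T-count and T-depth.

For $k$-bit integers, write $x=\sum_{j=1}^kx_j2^{j-1}$ and $y=\sum_{j=1}^ky_j2^{k-j}$. The QFT $F_k$ and the diagonal gate $D_k$ are

$$F_k|x\rangle=|\psi_x\rangle=\bigotimes_{j=1}^k\frac{|0\rangle+e(x/2^j)|1\rangle}{\sqrt2}, \tag{3}$$

$$D_k|x,y\rangle=e(xy/2^k)|x,y\rangle=\prod_{i\le j}e(x_iy_j2^{i-j-1})\,|x,y\rangle. \tag{4}$$

A *reader* is a circuit that computes $x$ from $|\psi_x\rangle$, possibly with garbage, and leaves $|\psi_x\rangle$ unchanged. As in Refs. [2, 10], $F_k$ is obtained by preparing $|x\rangle|\psi_x\rangle$ with $D_k$ and erasing $x$ with a reader (Appendix D).

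We fix a sufficiently large constant $l_0$, and then a sufficiently large constant $m_0$. Let $m,k_2,k_1$ be the least powers of two with

$$m\ge4b+m_0,\qquad k_2\ge32\log m,\qquad k_1\ge32\log k_2, \tag{5}$$

and let $N=m^{11}$. An error is *negligible* if it is at most $m^{O(1)}2^{-m}$. A block length $k$ is *cheap* if $F_k^{\otimes N}$ and $D_k^{\otimes N}$ have Clifford + T circuits of size $O(Nk)$, depth $O(\log^2m)$, and negligible error. Circuit 1 shows that $k_1$ is cheap. Circuit 2 extends this to $k_2$ and then to $m$. Circuit 3 assembles the AQFT.

We arrange qubits in *rows*. A row is a complete binary tree of height $L$ with leaves at level 0. A node at level $l$ holds $O(l+1)$ qubits, so its subtree holds $O(2^l)$. We process $R$ rows together, where $R$ is a power of two and

$$\log m\le2^L\le m,\qquad 2^{9L}m^2\le R\le N. \tag{6}$$

A circuit for one row may contain arbitrary two-qubit gates. When all rows share such a gate, it costs $O(1)$ Clifford + T gates per row and depth $O(\log m)$ (Appendix A).

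Our main tool concerns *weak gates* $\exp(\mathrm i\theta\Pi)$, where $\Pi$ is a projector. Each is attached to a node of level at least $l_0$ and acts within that node's subtree. An ordered product $V$ of weak gates is *admissible* if, at every node of level $l$:

(W1) at most $8^l$ gates are attached;

(W2) each reflection $I-2\Pi$ has an exact circuit of at most $8^l$ two-qubit gates, with clean ancillas allowed;

(W3) the total angle $\sum|\theta|$ is at most $2^{-10l}$.

Appendix C implements $V^{\otimes R}$ with negligible error and

$$\text{size }O(R2^L),\qquad\text{depth }O(\log^2m+2^{9l_{\max}}\log m), \tag{7}$$

where $l_{\max}$ is the highest level used. If all the gates are two-qubit controlled phases attached to the root, the depth is $O(\log^2m)$. An admissible product therefore costs $O(1)$ gates per qubit, even when its factors do not commute and far outnumber the qubits.

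## III. CIRCUIT 1: SHORT BLOCKS

### A. Circuit design

Let $k=k_1$. We use $R=Nk/k_2$ rows with $2^L=k_2$ leaves, each block being a subtree with leaves $1,\dots,k$. For large $m_0$, Eq. (6) holds and $22\log k\le L$. At a node of level $l\ge l_0$, put

$$r=22l,\qquad d=2^r,\qquad h=2^{l-1}.$$

Gates that we do not treat as weak are called *direct*.

*(Step 1: The diagonal gate)* Place $x_j$ and $y_j$ at leaf $j$. Attach each factor of Eq. (4) to the lowest common ancestor of leaves $i$ and $j$. The factor is weak if that node has level at least $l_0$ and $j-i>r$. Otherwise it is direct. This gives $D_k$. The remaining steps give a reader.

*(Step 2: Attaching pointers)* Copy $|\psi_x\rangle$ onto the leaves (Appendix D). Give each node of the block with level $l\ge l_0$ an $r$-qubit *pointer* in the state

$$\sum_{t=0}^{d-1}w_t|t\rangle,\qquad w_t\propto\sin^{28}(\pi t/d). \tag{8}$$

Pointers let the two halves of a register be treated separately, much as carry runways do in adders [15].

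For a node $v$ with leaves $a+1,\dots,a+2^l$, define

$$\tau_v=\sum_{j=1}^{2^l}2^{-j}(y_{a+j}+t_{a+j}),\qquad|\Psi^v_z\rangle=e(z\tau_v)|\Psi^v_0\rangle\quad(z\in\mathbb R). \tag{9}$$

Here $t_c$ is the pointer in the subtree of $v$ whose node separates leaves $c$ and $c+1$, and it is zero if there is no such pointer. The state $|\Psi_0^v\rangle$ has $|+\rangle$ on every leaf and Eq. (8) on every pointer. The *label* $z$ matters only modulo $2^{2^l}$.

Subtract $\sum_ct_c2^{k-c}$ from the leaf register modulo $2^k$. By phase kickback, the whole block now has the form (9) with label $x$.

*(Step 3: Splitting)* Process the nodes that have pointers from the top down. Let $v$ have left child $v0$, right child $v1$, and pointer $t$. Suppose its label is an integer $z=z_0+2^hz_1$ with $0\le z_0<2^h$, and put $u=z_0/2^h$. Since $\tau_v=\tau_{v0}+2^{-h}(t+\tau_{v1})$,

$$|\Psi^v_z\rangle=|\Psi^{v0}_{z_0}\rangle\otimes\sum_tw_te(ut)|t\rangle\otimes|\Psi^{v1}_{z_1+u}\rangle. \tag{10}$$

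The leaves below $v0$ are in the state $F_h|z_0\rangle$. Conjugating with $F_h$ thus lets us control a gate on $u$ without disturbing them. Let $u'$ be $u$ rounded down to a multiple of $d^{-2}$. Apply four operations:

(a) Multiply by $e(-(u-u')t)$.

(b) Apply $F_r^\dagger$ to the pointer, and regard its content as $\sigma\in\{0,1/d,\dots,1-1/d\}$.

(c) Write the pointer state as $\cos\beta\,|\chi_0\rangle+\sin\beta\,|\chi_1\rangle$ with $0\le\beta\le\pi/2$. Here $|\chi_0\rangle$ is supported on values within $d^{-1/2}$ of $u'$ modulo 1, and $|\chi_1\rangle$ on the others. Controlled on $u'$, rotate by $\beta$ in this plane to obtain $|\chi_0\rangle$.

(d) Multiply by $e(-(\sigma+\Delta)\tau_{v1})$. Here $\Delta$ is the representative of $u-\sigma$ modulo 1 with $|\Delta|\le2d^{-1/2}$, or zero if none exists.

After (c), the representative always exists. For each value of $\sigma$, both children are therefore left in states of the form (9), with the integer labels

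$$z_0\qquad\text{and}\qquad z/2^h-\sigma-\Delta. \tag{11}$$

*(Step 4: Decoding)* Each node of level $l_0-1$ now holds a Fourier state on a constant number of qubits. An exact inverse QFT gives its label $z$. Let its first leaf be $a+1$, and let $\sigma_a$ be the pointer value between leaves $a$ and $a+1$, with $\sigma_0=0$. For each of its leaves $j$, compute

$$\xi_j=(z+\tilde\sigma_a)/2^{j-a}\bmod1, \tag{12}$$

where $\tilde\sigma_a$ is $\sigma_a$ truncated to four bits. Recover $x$ from these estimates as in Appendix D.

*(Step 5: Separating the weak gates)* Expand (a) and (d) into phase gates, using the binary digits of $t$, $u-u'$, $\sigma$, $|\Delta|$, and the registers in $\tau_{v1}$. Treat the two signs of $\Delta$ separately.

The direct gates of Step 3 are (b) and the part of $e(-\sigma\tau_{v1})$ coming from $j\le2r$ in Eq. (9). All other factors of (a) and (d) are weak and are attached to $v$. For each of the $d^2$ values of $u'$, rotation (c) is a product of two weak gates with angles $\pm\beta$, one for each eigenvector. Attach these to the ancestor of $v$ at level $22l$.

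Finally, move every weak gate to the end of Step 3 by conjugating it with the later direct gates. Each later direct gate either lies in the subtree of $v$ or is disjoint from it, so the conjugated gate stays in that subtree. Step 3 becomes its direct gates followed by one ordered product of weak gates.

### B. T-count and T-depth estimation

We first check admissibility. The implied constants in this check do not depend on $l_0$.

(1) Step 1 attaches at most $4^l$ controlled phases to a node. Their total angle is at most $\pi\sum_{j>r}j2^{-j}=O(l\,2^{-22l})$.

(2) Operations (a) and (d) give $O(4^l)$ weak gates. Each reflection needs $O(4^l)$ gates, including $F_h$, the arithmetic, and the conjugation in Step 5. The total angle in (a) is at most $2\pi/d$.

For (d), a level-$l'$ pointer at position $j$ in Eq. (9) has $j\ge2^{l'-1}\ge44l'$. The coefficients of all bits at position $j$ therefore sum to at most $2^{1-j/2}$. Hence the weak part of $e(-\sigma\tau_{v1})$ has total angle $O(1/d)$, and $e(-\Delta\tau_{v1})$ has total angle $O(d^{-1/2})=O(2^{-11l})$.

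(3) For (c), the amplitude of $\sigma$ is $d^{-1/2}\sum_tw_te(t\gamma)$, where $\gamma\equiv u'-\sigma$ modulo 1 and $|\gamma|\le1/2$. Extend $\sin^{28}(\pi s)$ by zero outside $[0,1]$. Its 27th derivative is Lipschitz, and the normalizing factor in Eq. (8) is $O(d^{-1/2})$. The 28th finite difference of $w_t$ is thus $O(d^{-28.5})$, with $O(d)$ nonzero entries.

Multiplying the sum by $(1-e(\gamma))^{28}$ replaces $w_t$ by that difference. The amplitude is therefore $O((d|\gamma|)^{-28})$. Summing its square over $|\gamma|>d^{-1/2}$ gives

$$\beta=O(d^{-13.5})=O(2^{-297l}). \tag{13}$$

A node at level $22l$ receives $2^{21l}\cdot2d^2=2^{65l+1}$ such gates. Their total angle is $O(2^{-232l})$, and each reflection has size $O(rd)$ by Appendix A. The limits at that node are $2^{66l}$ in (W1) and (W2), and $2^{-220l}$ in (W3).

For large $l_0$, each contribution is below half of its limit, so both products are admissible.

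The direct gates number $O(l^3)$ per node at levels $l\ge l_0$, and $O(1)$ per node below. This includes preparing Eq. (8): it combines 29 consecutive Fourier modes, so it is obtained from a five-qubit state by $F_r$ and $r$ phase gates. Since $\sum_ll^32^{-l}$ converges, there are $O(k)$ direct gates per block.

The sum in Step 2 involves $O(k)$ bits. Full adders, each of which removes one bit, reduce it to two integers with $O(k)$ gates. Step 4 also takes $O(k)$ gates.

Eq. (7), with $l_{\max}\le22\log k$, now gives size $O(Nk)$ and depth

$$O(\log^2m+k^{198}\log m)=O(\log^2m), \tag{14}$$

because $k=O(\log\log m)$.

### C. Approximation error analysis

With ideal gates, the reader never fails. To see this, we show that a level-$l$ node with first leaf $a+1$ is reached with a label $z$ satisfying

$$z+\sigma_a\equiv x/2^a+\eta\pmod{2^{2^l}},\qquad|\eta|\le1/16. \tag{15}$$

This holds at the top of the block with $\eta=0$, and a left child inherits it. By Eq. (11), a right child satisfies it with $\eta$ replaced by $(\eta-\sigma_a)/2^h-\Delta$. That quantity has magnitude at most $2^{1-h}+2d^{-1/2}\le1/16$.

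Thus $\xi_j$ is within $1/16$ of $x/2^j$ modulo 1, and decoding is exact. The only errors come from $m^{O(1)}$ uses of Appendices A and C, and their sum is negligible. Hence $k_1$ is cheap.

## IV. CIRCUIT 2: FROM SHORT BLOCKS TO LONG BLOCKS

### A. Circuit design

Let $(k,M)$ be $(k_1,k_2)$ or $(k_2,m)$, and suppose that $k$ is cheap. In both cases $2^{-k/2}\le M^{-16}$. We use $N$ rows with $2^L=M$, which satisfies Eq. (6).

*(Step 1: Short-range phases)* Divide the positions into intervals of length $k/2$. Apply $D_k$ to intervals 1 and 2, to intervals 3 and 4, and so on. Then apply $D_k$ to intervals 2 and 3, to intervals 4 and 5, and so on. In this second layer, substitute zero ancillas for the $y$ bits of the lower interval and the $x$ bits of the upper one. Every factor of Eq. (4) within one interval or between adjacent intervals has now been applied exactly once.

*(Step 2: Long-range phases)* The remaining factors have $j-i>k/2$. There are at most $M^2$ of them, and their total angle is at most

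$$\pi M2^{-k/2}\le M^{-10}. \tag{16}$$

Attached to the root, they form an admissible product. Applying it completes $D_M$.

*(Step 3: Reading and checking)* The window reader of Appendix D uses $F_k^\dagger$ to produce a candidate $\tilde x$. It is wrong with probability $O(M2^{-k/2})$, which is below $M^{-10}$. Apply $D_M^\dagger$ to $\tilde x$ and a fresh copy of $|\psi_x\rangle$, producing $|\psi_{x-\tilde x}\rangle$. This state equals $|+\rangle^{\otimes M}$ if $\tilde x=x$ and is orthogonal to it otherwise. Hadamard gates and an OR therefore give a flag that is 1 exactly when $\tilde x\ne x$.

*(Step 4: Repair)* Place the flag at the root. In flagged rows, apply $F_M^\dagger$ to another copy of $|\psi_x\rangle$, using the sparse execution of Appendix B. Output that register if the flag is 1, and $\tilde x$ otherwise.

For $M=k_2$, we use the textbook circuit for $F_M^\dagger$, of size $O(M^2)$ and depth $O(M)$. For $M=m$, we use the theorem of Ref. [10]: $F_M$ can be implemented with error $\delta$ by $O(M\log(M/\delta))$ two-qubit gates in depth $O(\log M+\log\log(1/\delta))$. We take $\delta=2^{-m}$.

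### B. T-count and T-depth estimation

The gates occur in four parts:

(1) There are $O(1)$ layers of calls to $D_k$, $F_k$, and their inverses. Each consists of $O(M/k)$ parallel batches of $N$ calls.

(2) Step 2 is the root-only case stated after Eq. (7).

(3) Copying, decoding, and selecting take $O(M)$ gates per row and depth $O(\log M)$.

(4) Either repair circuit has $O(M^2)$ two-qubit gates in $O(\log m)$ layers. It meets the size condition of Appendix B, and its Clifford + T depth is $O(\log^2m)$.

Each part has size $O(NM)$ and depth $O(\log^2m)$.

### C. Approximation error analysis

With ideal gates, Steps 1 and 2 give $D_M$ exactly, and Steps 3 and 4 give a reader that never fails. The original $|\psi_x\rangle$ is retained, so the flagged components for different $x$ are orthogonal. The flag probability is therefore at most $M^{-10}=2^{-10L}$ for every superposition of inputs, as Appendix B requires.

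There are $m^{O(1)}$ approximate components, each with negligible error. Hence $M$ is cheap. Applying the construction twice shows that $m$ is cheap.

## V. CIRCUIT 3: THE FULL AQFT

### A. Circuit design

*(Step 1: Preparation)* Approximate $D_n$ by two layers of $D_m$, as in Step 1 of Sec. IV A, padding with zeros where needed. Omit the long-range phases.

*(Step 2: Erasure)* Erase $x$ with the window reader of Appendix D, using windows of length $m$.

*(Step 3: Batching)* In each layer, group the calls to $D_m$, $F_m$, or $F_m^\dagger$ into parallel batches of $N$. Fill the last batch with dummy blocks in $|0\rangle$. Hadamard gates restore a dummy block after a Fourier transform.

*(Step 4: Long carries)* Perform the $n$-bit subtractions and the decoding with the circuit of Appendix E.

### B. T-count and T-depth estimation

There are $O(1)$ layers, each with $O(1+n/(Nm))$ batches. Together they have size $O(n+Nm)=O(n+m^{12})$ and depth $O(\log^2m)$. The remaining gates have size $O(n+m)$, depth $O(\log n+\log m)$, and T-depth $O(\log m)$. Since $m=O(b)$, this gives the costs in Eq. (2).

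### C. Approximation error analysis

The error has four sources:

(1) The omitted phases contribute at most $\pi n2^{-m/2}$.

(2) The reader fails with probability $O(n2^{-m/2})$, which contributes $O(\sqrt n\,2^{-m/4})$.

(3) The long carries contribute $O(n2^{-m/2})$.

(4) The batches contribute $n\,m^{O(1)}2^{-m}$.

Their sum is

$$O(n2^{-m/4})=O(\varepsilon\,2^{-m_0/4}), \tag{17}$$

which is at most $\varepsilon$ for large $m_0$. This completes the proof of Eq. (2).

## VI. DISCUSSION

We have shown that linear size and logarithmic depth are compatible for the AQFT. Both hold whenever $\log(1/\varepsilon)\le2^{\sqrt{\log n}}$, which includes every inverse-polynomial error for large $n$. For $\varepsilon\le1/10$, any unitary circuit needs at least $n-2$ T gates (Appendix F) and depth $\Omega(\log n)$ [10]. Table I compares the constructions.

**TABLE I.** Costs at inverse-polynomial error, where $b=\Theta(\log n)$. The row for Ref. [10] counts arbitrary two-qubit gates. A dash means that we quote no bound.

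| Source | Measurements | T-count | T-depth | Total depth |
| --- | --- | --- | --- | --- |
| Ref. [5], Circuit 1 | yes | $\sim4nb$ | $\sim nb$ | – |
| Ref. [5], Circuit 2 | yes | $\sim20nb$ | $\sim4n\log b$ | – |
| Ref. [10] | no | $O(nb)$ gates | – | $O(\log n)$ |
| Ref. [7] | yes | $O(n)$ | $O(n)$ | $O(n)$ |
| Companion of Ref. [7], as reported in Refs. [8, 9] | no | $O(n)$ gates | – | – |
| This work | no | $O(n)$ | $O((\log\log n)^2)$ | $O(\log n)$ |

The main limitation is that the constants are far too large for practical use. At realistic sizes, the circuits of Ref. [5] remain much cheaper. Our circuit also uses $O(n+b^{12})$ ancillas and long-range gates, and its dependence on very small $\varepsilon$ is worse than that reported for the other linear-size circuits. We have not shown that its T-depth is optimal.

It remains open whether linear T-count is compatible with constant T-depth, and whether Eq. (2) can be achieved with $o(n)$ ancillas.

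## APPENDIX A: BASIC SUBCIRCUITS

*Arithmetic.* Classical circuits are run reversibly by computing, copying, and uncomputing. The recurrence

$$c_j=g_j\oplus p_jc_{j-1},\qquad c_0=0,\qquad1\le j\le M, \tag{A1}$$

is solved by a prefix tree of size $O(M)$ and depth $O(\log M)$ [16]. Carries obey this recurrence, so addition and comparison have the same cost. To subtract in place, compute the difference and then erase the original operand by an addition.

*Amplification.* We use oblivious amplitude amplification [17] with an adjustable phase [18]. Let $\Pi_0$ project the ancillas onto $|0\rangle$. Suppose $\Pi_0W\Pi_0=z\,\Pi_0\otimes E$, with $W$ and $E$ unitary. Let $S=I+(\omega-1)\Pi_0$, where $|\omega|=1$.

Put $|p\rangle=W|0\rangle|\phi\rangle$ and $|q\rangle=|0\rangle E|\phi\rangle$. Then $\Pi_0|p\rangle=z|q\rangle$, while $W\Pi_0W^\dagger$ fixes $|p\rangle$ and maps $|q\rangle$ to $\bar z|p\rangle$. Using $(\omega-1)^2=-\omega|\omega-1|^2$, we get

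$$WSW^\dagger SW|0\rangle|\phi\rangle=\omega\big(1-|(\omega-1)z|^2\big)|p\rangle+(\omega-1)z|q\rangle. \tag{A2}$$

*One phase gate.* For $a\in\{0,1\}$, the number $\exp(\mathrm ia\theta)/2$ is a convex combination of $1,\mathrm i,-1,-\mathrm i$. Rounding the weights gives a function $g(a,s)$, constant on each of four intervals of $0\le s<2^m$, with

$$2^{-m}\sum_s\mathrm i^{g(a,s)}=\exp(\mathrm ia\theta)/2+O(2^{-m}).$$

Implement $W=H^{\otimes m}\mathrm i^gH^{\otimes m}$ with comparators, in the manner of Ref. [19]. Eq. (A2) with $\omega=-1$, followed by an overall sign, gives $\mathrm{diag}(1,\exp(\mathrm i\theta))$ with error $O(2^{-m})$. The size is $O(m)$ and the depth is $O(\log m)$.

*Shared gates.* A two-qubit gate is a product of $O(1)$ Clifford and phase gates. To apply one phase gate in $R'$ rows, with $m^2\le R'\le N$, we use Hamming weight phasing [20]. A binary tree of ripple-carry adders computes the weight with $O(R')$ gates. Its depth is $O(\log R')$, because bit $j$ at tree level $l$ is ready at time $O(j+l)$. Apply a phase gate to each bit of the weight, and uncompute. The size is $O(R'+m\log m)=O(R')$, the depth is $O(\log m)$, and the error is negligible.

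*State preparation.* A diagonal gate on $q$ qubits is applied by computing all $2^q$ indicator bits, phasing them in parallel, and uncomputing. Any state can be prepared one qubit at a time with controlled $Y$ rotations, followed by a diagonal gate. Each of these steps is diagonal up to Clifford gates. The preparation thus has size $O(q2^q)$ and consists of $O(q)$ layers of phase gates, separated by Clifford and Toffoli circuits of depth $O(q)$.

## APPENDIX B: SPARSE EXECUTION

Assume Eq. (6). Some nodes $v$ of level $l\ge l_0$ carry a flag qubit and a unitary $A_v$ on the rest of their subtree, with a circuit of size $O(2^{9l})$. A node is *marked* if its flag is 1 and no proper ancestor has flag 1. Let $Q$ apply $A_v$ at every marked node. Note that $Q$ preserves the marks.

Suppose the rows are in a state $J^{\otimes R}|\phi\rangle$, where $|\phi\rangle$ is arbitrary and $J$ is an isometry. For each leaf and each level $l$, suppose that

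$$J^\dagger\Pi J\le36\cdot2^{-10l}\,I, \tag{B1}$$

where $\Pi$ projects onto some ancestor of that leaf, of level at least $l$, having flag 1. We implement $Q^{\otimes R}$ on such states with size $O(R2^L)$ and negligible error. The depth is $O(\log^2m)$ plus that of the compiled, controlled $A_v$.

The routing follows Pippenger's expander matching [21], also used in compaction circuits [22]. We interleave its rounds with the levels of the tree. This lets subtrees of all sizes move together at linear cost.

*The graph.* Lossless expanders [23] provide constants $g$ and $\alpha>0$ with the following property. For every large power of two $R'$, there is a bipartite graph with $R'$ left vertices of degree $g$ and $R'/4$ right vertices. In it, every left set $\mathcal S$ with $|\mathcal S|\le2\alpha R'$ has at least $7g|\mathcal S|/8$ neighbors.

At least $3g|\mathcal S|/4$ of those neighbors meet only one edge from $\mathcal S$. Call them *private*. The set $\mathcal S^-$ of members with no private neighbor then has $|\mathcal S^-|\le|\mathcal S|/4$. Split the right vertices so that each has degree at most $4g$. This preserves the bound and leaves at most $R'/2$ right vertices.

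*Halving an array.* Consider $R'$ rows in which each leaf position lies below a mark in at most $\alpha R'$ rows. We move every marked subtree to the same position in some row of a fresh array with $R'/2$ rows.

Let $\mathcal A_v$ be the set of rows in which $v$ or an ancestor is marked. Extend the tree above its root by a chain of $\log R'$ nodes with $\mathcal A_v=\emptyset$. From the leaves upward, compute

$$\mathcal S_v=\mathcal A_v\cup\bigcup_{v'\text{ child of }v}\mathcal S_{v'}^-. \tag{B2}$$

By induction, $|\mathcal S_v|\le\alpha R'+2(2\alpha R')/4=2\alpha R'$. Along the added chain, each set is at most a quarter of the previous one, so the last is empty.

If $v$ is marked in row $i$, go upward from $v$ to the first node $u$ at which $i$ has a private neighbor with respect to $\mathcal S_u$. Call $u$ the *deciding node*. Send the subtree to the first such neighbor.

No collision occurs. Two overlapping marked subtrees in different rows share a leaf position. Each row belongs to $\mathcal S_u$ for every $u$ from that leaf up to its own deciding node. Both rows are therefore present at the lower deciding node, and the neighbor chosen there by one row is not adjacent to the other.

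Eq. (B2) costs $O(R')$ gates and constant depth per node. One downward pass delivers the decisions to the marked nodes, and another copies them to their descendants. Controlled swaps along the graph edges then move the qubits and their marks. The size is $O(R'(2^L+\log R'))=O(R'2^L)$, and the depth is $O(\log m)$.

*The full circuit.* Use arrays $s=0,\dots,9L$ with $R2^{-s}$ rows, and compute the marks in array 0. From array $s$ to array $s+1$, move the marked subtrees whose level satisfies $9l>s$. In array $9l$, apply $A_v$ at each level-$l$ flag position, controlled on its mark. Fanning out the marks lets these circuits run in parallel. Finally, reverse the routing and uncompute the marks. The size is

$$\sum_sO(R2^{-s}2^L)+\sum_lR2^{-9l}\,2^{L-l}\,O(2^{9l})=O(R2^L), \tag{B3}$$

and the routing depth is $O(L\log m)=O(\log^2m)$. Every array has at least $m^2$ rows, so Appendix A applies.

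*Overflow.* The circuit agrees with $Q^{\otimes R}$ unless, for some leaf and some $l\ge l_0$, more than $\alpha R2^{-9l}$ rows satisfy $\Pi$. Let $q$ be the least integer above this threshold. The tensor power of Eq. (B1) bounds the probability that any $q$ specified rows satisfy $\Pi$, even for entangled $|\phi\rangle$. The overflow probability is thus at most

$$\binom Rq(36\cdot2^{-10l})^q\le(108\cdot2^{-l}/\alpha)^q\le2^{-\alpha m^2} \tag{B4}$$

for large $l_0$. The resulting error is at most twice the square root of the sum of Eq. (B4) over leaves and levels, which is negligible.

## APPENDIX C: IMPLEMENTING WEAK GATES

We prove Eq. (7). Implementing a small rotation with a control that is rarely 1 goes back to Ref. [24]. Here we arrange for all levels to share the same three rounds of sparse execution.

*One node.* Let $V_v$ be the ordered product of the gates attached within the subtree of $v$. Suppose that some are attached to $v$ itself, at level $l$. Put $\lambda=2^{-10l}$ and $E=(V_{v0}\otimes V_{v1})^\dagger V_v$. Delete the gates attached to $v$ one at a time, using

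$$\exp(\mathrm i\theta\Pi)-I=\tfrac12\big(\exp(\mathrm i\theta)-1\big)\big(I-(I-2\Pi)\big).$$

The telescoping sum gives $E-I=\sum_ac_aU_a$, with $O(8^l)$ unitaries $U_a$, coefficients $c_a\ge0$, and $\sum_ac_a\le\lambda$. Adding two cancelling terms makes the sum exactly $\lambda$.

By (W1) and (W2), each $U_a$ has size $O(\sum_{l'\le l}2^{l-l'}64^{l'})=O(64^l)$. Let $U$ prepare $\sum_a\sqrt{c_a/\lambda}\,|a\rangle$ on $O(l)$ index qubits, apply $U_a$, and undo the preparation [25]. Then $\langle0|U|0\rangle=(E-I)/\lambda$, and $U$ has size $O(2^{9l})$.

Store the index and a flag at $v$. Let $\Lambda(U)$ be $U$ controlled on the flag. Let $\rho$ be the real rotation taking the flag from $|0\rangle$ to $(|0\rangle+\sqrt\lambda|1\rangle)/\sqrt{1+\lambda}$, so that $\|\rho-I\|\le\sqrt\lambda$.

Eq. (A2) applies to $W=\rho^\dagger\Lambda(U)\rho$ with $z=1/(1+\lambda)$. Choose $\omega$ with $|\omega-1|=1+\lambda$. Then

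$$\Gamma=\gamma_3\Lambda(U)\,\gamma_2\Lambda(U^\dagger)\,\gamma_1\Lambda(U)\,\gamma_0 \tag{C1}$$

implements $E$ exactly and restores the ancillas. Here $\gamma_0=\rho$, $\gamma_1=\gamma_2=\rho S\rho^\dagger$, and $\gamma_3=\rho^\dagger/((\omega-1)z)$.

*All nodes together.* For each subtree we define operators $Y_0,\dots,Y_3$ and $Q_1,Q_2,Q_3$, and set $B_1=Y_0$ and $B_{j+1}=Y_jQ_jB_j$. A prime denotes the tensor product of the corresponding operators for the two children.

At a leaf, all these operators are the identity. At a node with no attached gates, they equal their primed versions. Otherwise,

$$Y_j=\gamma_jY_j',\qquad Q_j=Q_j'B_j'\,\Lambda(U^{\pm1})\,B_j'^\dagger, \tag{C2}$$

with the minus sign for $j=2$. The $\gamma_j$ commute with all primed operators, so substitution gives $B_4=B_4'\Gamma$. By induction, $B_4$ implements $(V_{v0}\otimes V_{v1})E=V_v$ exactly. At the root it implements $V$.

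*Cost.* If the flag of $v$ is 0, then $Q_j$ acts as $Q_j'$. If it is 1, then $Q_j$ acts as $A_v=Q_j'B_j'U^{\pm1}B_j'^\dagger$. At the root, $Q_j$ therefore has the form required in Appendix B.

Eq. (C2) contains at most ten $Q$ operators of children. Their sizes as ordinary circuits satisfy $s_l\le10s_{l-1}+O(2^{9l})$, so $A_v$ has size $O(2^{9l})$. Each $Y_j$ costs $O(2^L)$ gates per row and depth $O(\log m)$.

It remains to check Eq. (B1) for the isometry given by $B_j$ on zero ancillas, with $j\le3$. Fix a leaf and a level $l$. In the layers $Y_0,\dots,Y_{j-1}$, delete $\rho^{\pm1}$ at the ancestors of that leaf with level at least $l$, leaving the $Q$ operators unchanged. The state moves by at most $5\sum_{l'\ge l}2^{-5l'}\le6\cdot2^{-5l}$. After the deletion those flags stay 0, because a $Q$ operator changes a flag only below a marked node. This proves Eq. (B1), and three uses of Appendix B give Eq. (7).

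*Controlled phases at the root.* In this case $A_v=U^{\pm1}$, and each $U_a$ is a product of controlled phases and a scalar. From the index and the data, compute one bit for each phase that may be needed. Phase these bits in parallel and uncompute. Together with the state preparation of Appendix A, this gives Clifford + T depth $O(\log^2m)$.

## APPENDIX D: READING AND ERASING

These reductions follow Refs. [2, 10, 11].

*Copying.* Subtracting the second register from the first maps $|\psi_x\rangle|+\rangle^{\otimes M}$ to $|\psi_x\rangle|\psi_x\rangle$.

*Decoding.* Suppose each $\xi_j$ has $O(1)$ bits and lies within $1/16$ of $x/2^j$ modulo 1. With $x_0=0$,

$$x/2^j\bmod1\ \in\ x_j/2+x_{j-1}/4+[0,1/4).$$

Thus $\xi_j-x_{j-1}/4-1/8$ is within $3/16<1/4$ of $x_j/2$ modulo 1, which determines $x_j$. Every function of one bit is affine, so $x_j=g_j\oplus p_jx_{j-1}$, where $g_j$ and $p_j$ depend only on $\xi_j$. This is Eq. (A1).

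*Window reader.* Let $k\ge10$ be even, and make two copies of the $M$-qubit state $|\psi_x\rangle$. Take windows of positions $a+1,\dots,a+k$ with right endpoints $M,M-k/2,\dots$, continuing while the endpoint is positive. Alternate between the two copies, and fill positions $j\le0$ with $|+\rangle$.

Applying $F_k^\dagger$ to a window is phase estimation. Its outcome $z$ differs from $x/2^a$ modulo $2^k$ by more than $q\ge2$ with probability $O(1/q)$ [26, Sec. 5.2.1]. Take $q=2^{k/2-4}$. For $j$ in the upper half of the window, let $\xi_j$ be $z/2^{j-a}\bmod1$ truncated to five bits. When the window succeeds, $\xi_j$ is within $1/16$ of $x/2^j$ modulo 1. The upper halves cover all positions, so decoding fails with probability $O(M2^{-k/2})$.

*Erasing.* Hadamard gates and $D_M$ map $\sum_xa_x|x\rangle|0\rangle$ to $\sum_xa_x|x\rangle|\psi_x\rangle$. Run a reader, XOR its output into the first register, reverse the reader, and swap the two registers.

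Suppose the reader fails with probability at most $p$. After the XOR, the $x$ term differs from the same term with first register zero by at most $2|a_x|\sqrt p$. These differences are orthogonal, since each contains the factor $|\psi_x\rangle$. The circuit therefore implements $F_M$ with error $2\sqrt p$. If the reader is itself implemented with error $\delta$ on zero ancillas, its two uses add at most $2\delta$.

## APPENDIX E: LONG CARRIES WITH SMALL T-DEPTH

We solve Eq. (A1) for length $n$. If $n\le m^2$, the prefix tree suffices. Otherwise, form $q=\lceil n/m^2\rceil$ segments of length at most $m^2$. Prefix trees reduce each segment to one pair $(g,p)$, and later fill in its interior. This takes size $O(n)$ and depth $O(\log m)$.

For the remaining recurrence of length $q$, put $P(i,j)=p_{i+1}\cdots p_j$. For dyadic intervals $K$, compute

$$G_K=\bigoplus_{i\in K}g_iP(i,\max K),\qquad c_j=\bigoplus_KG_KP(\max K,j), \tag{E1}$$

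where the last sum is over the dyadic partition of $\{1,\dots,j\}$. Only $O(q\log q)$ products $P$ occur.

We evaluate them by random parities, the device used for large Toffoli gates in Ref. [27]. For uniform $\zeta_i\in\{0,1\}^m$, put $s_j=\bigoplus_{i\le j}(1-p_i)\zeta_i$. If $P(i,j)=1$, then $s_i=s_j$. Otherwise, equality has probability $2^{-m}$. Replace each product by this equality test.

The size is $O(mq\log q)=O(n)$, since $\log q\le m$. There are $O(\log m)$ layers of Toffoli gates. The long parities and fan-outs occupy $O(1)$ stages of CNOT trees, each of depth $O(\log n)$.

Prepare the $\zeta_i$ with Hadamard gates, compute, copy the answer, uncompute, and undo the Hadamard gates. For each input, at most a fraction $n^2 2^{-m}$ of the random strings give a wrong answer. The error in the sense of Eq. (1) is therefore at most $2n2^{-m/2}$.

## APPENDIX F: LOWER BOUND ON T-COUNT

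We use an approximate form of the stabilizer nullity argument [28]. Suppose a unitary circuit on $q$ qubits with $t$ T gates implements $F_n$ with error $\varepsilon\le1/10$.

Choose the input with $x_j=1$ exactly for odd $j$. Then $x/2^j\bmod1\in[1/4,2/3]$ for all $j$. Applying this to $j-2$ shows that, for $j\ge3$, the number $x/2^j$ is at least $1/16$ from every multiple of $1/4$. A Pauli operator acting nontrivially on any of these $n-2$ qubits thus has expectation at most $\cos(\pi/8)$ in the ideal output, which is a product state.

The actual output has at least $2^{q-t}$ Pauli stabilizers, since a T gate retains at least half of them. Each has expectation at least $1-2\varepsilon^2>\cos(\pi/8)$ in the ideal output, and so acts trivially on those $n-2$ qubits. A stabilizer group on the other qubits has at most $2^{q-n+2}$ elements. Hence $t\ge n-2$.
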